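# Simply connected cohomogeneity one manifolds of dimension eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the cohomogeneity one actions of all compact connected Lie groups on closed simply connected 8-manifolds. After the standard reductions, we give an explicit list and determine all equivalences within it. It follows that, with at most two exceptions, these manifolds admit metrics of nonnegative sectional curvature.

## 1. Introduction

Let a compact connected Lie group act smoothly on a closed simply connected manifold $M$, with one-dimensional orbit space. Two actions are *equivalent* if a diffeomorphism conjugates the effective groups.

An action is *nonreducible* if no proper closed connected normal subgroup has the same orbits. Every action restricts to a nonreducible one with the same orbits, and is a normal extension of it [Ho]. A *product action* is the product of a cohomogeneity one action and a transitive action on a manifold of positive dimension. In dimension 8 the cohomogeneity one factor has dimension at most 6, so product actions are covered by the earlier classifications.

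**Previous results.** The classification for arbitrary groups is due to Neumann [Ne] and Parker [Pa] in dimensions at most 4, and to Hoelscher [Ho] in dimensions 5, 6 and 7. In dimension 8 there are partial results.

- Gambioli [Ga] treated the group $SU(3)$, and Kuroki [Ku] outlined a refinement.
- Frank [Fr] classified, in all dimensions, the primitive actions of classical simple groups on manifolds of positive Euler characteristic.
- There are classifications for manifolds with prescribed rational cohomology, such as [Uc, DK].
- Dessai [De] showed that infinitely many complex cohomology rings occur in dimension 8, unlike in lower dimensions.

To my knowledge, dimension 8 has not been classified without restrictions on the group or the topology. This is our main result.

**Theorem A.** *Every nonreducible cohomogeneity one action on a closed simply connected 8-manifold is a product action or is equivalent to an action in entries 1–35 of Section 3. Conversely, every listed diagram defines a nonreducible action on a closed simply connected 8-manifold that is not a product action. The listed actions are pairwise inequivalent, apart from the equivalences stated in entry 33.*

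**Theorem B.** *Every closed simply connected cohomogeneity one 8-manifold admits a metric of nonnegative sectional curvature, except possibly the two manifolds $W_1,W_3$ of entry 6. For a nonreducible action the metric can be chosen invariant, except possibly in entry 6 and in entry 32 with $d\ge2$.*

Gambioli's problem for simply connected manifolds is answered by entries 1–7. The two actions in entry 7 are missing from the arXiv version of [Ga], where disconnected singular stabilizers with identity component $T^2$ are discarded at the end of §3.2. Entries 4 and 6 agree with Frank's five primitive $SU(3)$-diagrams.

Many individual examples in the list are classical. What is new is the completeness of the list for all groups, the determination of equivalences, and Theorem B. The classification is equivariant: we do not determine all diffeomorphisms between the underlying manifolds.

The reduction to nonreducible actions and the use of van Kampen's theorem to control isotropy groups follow [GWZ] and [Ho]. We shorten the case analysis by working in the universal cover of the acting group, even when that cover is noncompact.

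## 2. Group diagrams

Replace the effective group by its universal cover $G=G'\times\mathbb R^m$, where $G'$ is compact and semisimple. Lie algebras are written in gothic letters, and a subscript $0$ denotes the identity component. Put $e(X)=\exp(2\pi X)$, with coordinates chosen so that $e$ is the identity on $\mathbb R^m$.

We use the following standard facts ([GWZ, §1], [Ho, §1]), transferred to $G$ by taking preimages.

**(D1)** The action has a *diagram* $(K^-,K^+;H)$. This consists of closed subgroups $H\subset K^\pm$, with $K^\pm/H\cong S^{l_\pm}$ and $l_\pm\ge1$, such that $H$ contains a lattice of $\mathbb R^m$. Conversely, every such triple defines a closed cohomogeneity one manifold. A diagram is given by the isotropy groups along any smooth curve that meets each orbit once, is transverse to the end orbits, and has constant isotropy in its interior. Note that $K^\pm=K^\pm_0H$.

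**(D2)** Two diagrams define equivalent actions exactly when they are related by automorphisms of $G$, by exchanging $K^\pm$, and by *regluing*. Regluing means conjugating one of $K^\pm$ by an element of $N(H)_0$.

**(D3)** The group $\pi_1(M)$ is the quotient of $\pi_1(G/H)=H/H_0$ by the kernels of the maps to $\pi_1(G/K^\pm)$. So $M$ is simply connected exactly when
$$H=H_-H_+,\qquad H_\pm:=H\cap K_0^\pm .$$

**(D4)** If $K^\pm$ lie in a closed subgroup $J$, then $M=G\times_JF$, where $F$ is the $J$-manifold with the same diagram. We describe this homogeneous bundle as "$F$ over $G/J$".

A *cap* is a closed connected subgroup $S\supset H_0$ such that $S/H_0$ is a sphere of dimension at least 2. When $H_0\subset G'$, put $Q=N_{G'}(H_0)_0/H_0$. Using the Killing form, identify its Lie algebra with
$$\mathfrak q=\{x\in\mathfrak g' : x\perp\mathfrak h,\ [x,\mathfrak h]=0\}.$$

**Lemma 1.** *The action is nonreducible exactly when $H_0\subset G'$ and $H_0$ projects onto no simple factor of $G'$. For a nonreducible action on a simply connected manifold, the following hold.*

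*(a) If $l_\pm\ge2$, then $H_\pm=H_0$ and $K_0^\pm$ is a cap contained in $G'$.*

*(b) If $l_\pm=1$, there is $X_\pm\in\mathfrak q\oplus\mathbb R^m$, unique up to sign, such that*
$$K_0^\pm=H_0\,e(\mathbb RX_\pm),\qquad e(\tau X_\pm)\in H\iff\tau\in\mathbb Z. \tag{1}$$
*Thus $H_\pm=H_0\langle h_\pm\rangle$, where $h_\pm=e(X_\pm)$.*

*(c) If $l_+\ge2$, then $K^-$ is connected. If both $l_\pm\ge2$, then $H$ is connected. At least $m$ of the numbers $l_\pm$ equal 1.*

*(d) The action is a product exactly when some nonzero ideal of $\mathfrak g'$ splits off, meaning that the projections of both $\mathfrak k^\pm$ to it lie in $\mathfrak h$.*

*Proof.* A normal subgroup with Lie algebra $\mathfrak n$ has the same orbits exactly when $\mathfrak n+\mathfrak h=\mathfrak g$. If $H_0$ projects onto a simple factor, or onto a nontrivial central subtorus of the compact group, a complementary normal subgroup has this property. Conversely, if $\mathfrak n$ is proper and has this property, then $\mathfrak h$ projects onto a simple or one-dimensional quotient of $\mathfrak g$. This proves the first assertion. In particular, $H_0$ is compact for nonreducible actions.

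(a) The sphere $K_0^\pm/H_\pm$ is simply connected, so $H_\pm=H_0$. Hence $K_0^\pm$ is compact and lies in $G'$.

(b) The orthogonal complement of $\mathfrak h$ in $\mathfrak k^\pm$ is a line, on which $H_0$ acts trivially. Its one-parameter group is transitive on the circle $K^\pm/H$. Rescale a generator to obtain (1).

(c) The first two claims follow from (a) and (D3). For the last, $H$ projects onto a lattice in $\mathbb R^m$, and this lattice is generated by the images of the $h_\pm$.

(d) If an ideal splits off, then $G=G_{(1)}\times G_{(2)}$ and $K_0^\pm=K_{(1)}^\pm\times H_{(2)}$, with $H_{(2)}\subset H_0$. By (D3), $H$ splits in the same way, so the action is a product. Conversely, in a product the homogeneous factor $G_{(2)}/H_{(2)}$ is simply connected. Thus $H_{(2)}\subset H_0$, so $G_{(2)}$ is compact and its Lie algebra is an ideal of $\mathfrak g'$ that splits off. The condition is preserved by the operations in (D2). ∎

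For $H=H_-H_+$, the lattice condition in (D1) is equivalent to the following:

**(R)** The $\mathbb R^m$-components of the $h_\pm$ generate a lattice, and their $G'$-components have finite order modulo $H_0$.

Indeed, if $H$ contains a lattice $Z$, then $H_0Z$ has finite index in $H$. Conversely, under (R), suitable powers of the $h_\pm$ generate a lattice modulo $H_0$.

## 3. The list

Write $S^3=SU(2)=Sp(1)$ for the unit quaternions. Put $S^1=\{e^{i\theta}\}$ and $S^1_j=\{e^{j\theta}\}$, and let $\Delta\subset S^3\times S^3$ be the diagonal. Unless stated otherwise, $a,b,c,n$ are positive integers.

We need five types of 4-dimensional $S^3$-manifolds.

| | Diagram | Manifold |
|---|---|---|
| $\Phi_1$ | $(S^3,S^3;1)$ | $S^4$ |
| $\Phi_2$ | $(S^1,S^3;1)$ | $\mathbb{CP}^2$ |
| $\Phi_3(n)$ | $(S^1,S^1;\mathbb Z_n)$ | $S^2$ over $S^2$ |
| $\Phi_4$ | $(S^1,\ S^1_j\langle i\rangle;\ \langle i\rangle)$ | $\mathbb{CP}^2=\mathbb P(\mathbb R^3\otimes\mathbb C)$ |
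| $\Phi_5$ | $(S^1\langle j\rangle,\ S^1_j\langle i\rangle;\ \langle i,j\rangle)$ | $S^4\subset\mathrm{Sym}^2_0\mathbb R^3$ |

The last two actions factor through $SO(3)$. When $Q$ is $S^3$ or $SO(3)$, the *lift* of a diagram in $Q$ is its preimage in $N_{G'}(H_0)_0$.

### Semisimple groups

We use the following notation.

- In $SU(3)$, let $T=\{\operatorname{diag}(t_1,t_2,t_3)\}$ and $C_k=\{\operatorname{diag}(z,z^k,z^{-k-1})\}$. The group $U_i\cong U(2)$ stabilizes the $i$-th axis. We take $SU(2)\subset U_2$, and let $SO(3)$ be the stabilizer of the form $2z_1z_3+z_2^2$.
- In $(S^3)^3$, let $L=(S^1)^3$ and $[a,b,c]=\ker(z_1^az_2^bz_3^c)\subset L$.
- In $SU(3)\times S^3$, let $L=U(2)\times S^1$ and $[a,b]=\ker((\det A)^az^b)\subset L$.
- In entry 18, $L=Spin(4)\times S^1$. In 21–22, $L=Sp(1)\times S^1$. In 26–27, $L=U(3)$. Entries 23–25 are written in $SO(5)$, with $L=SO(3)\times SO(2)$.
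- $\Sigma_i$ is the product of $H_0$ with the $i$-th simple factor of $G$.

Semicolons separate different actions, listed in corresponding order.

| No. | $G$ | $H$ | $(K_0^-,K_0^+)$ | $M$ |
|---|---|---|---|---|
| 1 | $SU(3)$ | $\{t_1^a=t_3^b\}$, $a\ge b\ge0$, $a\ge1$ | $(T,T)$ | $S^2$ over $SU(3)/T$ |
| 2 | | $C_k$, $k\ge0$ | $(U_1,U_1)$; $(T,U_1)$ | $S^4$ over $\mathbb{CP}^2$; $\mathbb{CP}^2$ over $\mathbb{CP}^2$ |
| 3 | | $C_0$ | $(SU(2),SU(2))$; $(SO(3),SO(3))$ | $S^3$ over $S^5$; $S^3$ over $SU(3)/SO(3)$ |
| 4 | | $C_0$ | $(U_1,U_3)$; $(U_1,SU(2))$; $(U_1,SO(3))$; $(SU(2),SO(3))$ | $\mathrm{Gr}_2(\mathbb C^4)$; $\mathbb{HP}^2$; $G_2/SO(4)$; $SU(3)$ |
| 5 | | $\{t_2^n=1\}$ | $(T,SU(2))$ | $S^4$ over $\mathbb{CP}^2$ |
| 6 | | $\{t_2^n=1\}$, $n=1,3$ | $(T,SO(3))$ | $W_n$ (by definition) |
| 7 | | $H_0=C_1$ | lifts of $\Phi_4$; $\Phi_5$ | $\mathbb{CP}^2$ over $\mathbb{CP}^2$; $S^4$ over $\mathbb{CP}^2$ |
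| 8 | $(S^3)^3$ | $[a,b,c]$, $a\le b\le c$ | $(L,L)$ | $S^2$ over $(S^2)^3$ |
| 9 | | $[1,b,c]$, $b\le c$ | $(\Sigma_1,\Sigma_1)$; $(L,\Sigma_1)$ | $S^4$ over $(S^2)^2$; $\mathbb{CP}^2$ over $(S^2)^2$ |
| 10 | | $[0,b,c]$, $b\le c$ | $(L,\Sigma_1)$ | $S^4$ over $(S^2)^2$ |
| 11 | | $[1,1,c]$; $[1,0,c]$ | $(\Sigma_1,\Sigma_2)$ | $\mathbb{CP}^3$ over $S^2$; $S^6$ over $S^2$ |
| 12 | | $[1,-1,0]$ | $(\Delta\times S^1,\Sigma_3)$ | $S^5$ over $S^3$ |
| 13 | $SU(3)\times S^3$ | $[a,b]$ | $(L,L)$ | $S^2$ over $\mathbb{CP}^2\times S^2$ |
| 14 | | $[1,b]$ | $(\Sigma_1,\Sigma_1)$; $(L,\Sigma_1)$ | $S^6$ over $S^2$; $\mathbb{CP}^3$ over $S^2$ |
| 15 | | $[a,1]$ | $(\Sigma_2,\Sigma_2)$; $(L,\Sigma_2)$ | $S^4$ over $\mathbb{CP}^2$; $\mathbb{CP}^2$ over $\mathbb{CP}^2$ |
| 16 | | $[a,0]$ | $(L,\Sigma_2)$ | $S^4$ over $\mathbb{CP}^2$ |
| 17 | | $[1,1]$; $[1,0]$ | $(\Sigma_1,\Sigma_2)$ | $\mathbb{CP}^4$; $S^8$ |
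| 18 | $Spin(5)\times S^3$ | $Spin(4)\times\mathbb Z_n$ | $(L,\Sigma_1)$ | $S^6$ over $S^2$ |
| 19 | | $Spin(4)\times1$ | $(\Sigma_1,\Sigma_2)$ | $S^8$ |
| 20 | $Spin(6)\times S^3$ | $Spin(5)\times S^1$ | $(\Sigma_1,\Sigma_2)$ | $S^8$ |
| 21 | $Sp(2)$ | $Sp(1)\times1$ | $(G,G)$; $(Sp(1)^2,G)$; $(L,G)$ | $S^8$; $\mathbb{HP}^2$; $\mathbb{CP}^4$ |
| 22 | | $H_0=Sp(1)\times1$ | lifts of $\Phi_1,\Phi_2,\Phi_3(n),\Phi_4,\Phi_5$ | $\Phi_i$ over $S^4$ |
| 23 | $SO(5)$ | $SO(3)$ | $(SO(4),SO(4))$ | $S^4$ over $S^4$ |
| 24 | | $SO(3)$; $SO(3)\times\mathbb Z_2$ | $(L,SO(4))$ | $\mathrm{Gr}_2(\mathbb C^4)$; $\mathbb{CP}^4$ |
| 25 | | $SO(3)\times\mathbb Z_n$ | $(L,L)$ | $S^2$ over $SO(5)/L$ |
| 26 | $SU(4)$ | $SU(3)$ | $(G,G)$; $(L,G)$ | $S^8$; $\mathbb{CP}^4$ |
| 27 | | $\{\det^n=1\}\subset U(3)$ | $(L,L)$ | $S^2$ over $\mathbb{CP}^3$ |
| 28 | $Spin(7)$; $Spin(8)$ | $G_2$; $Spin(7)$ | $(G,G)$ | $S^8$ |

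### Groups with positive-dimensional centre

**29.** Here $G=G'\times\mathbb R$ and the diagram is $(H_0\times\mathbb R,\ S\times\mathbb Z;\ H_0\times\mathbb Z)$. The triple $(G',S,H_0)$ is one of
$$(SU(3),U_1,T),\qquad (Sp(2),Sp(1)^2,Sp(1)\times S^1),$$
$$(G_2,G_2,SU(3)),\qquad (Spin(7),Spin(7),Spin(6)).$$
The manifolds are, respectively, $S^4$ over $\mathbb{CP}^2$, $S^4$ over $S^4$, $S^8$ and $S^8$.

In the remaining entries, a vector $X_\pm$ specifies $K_0^\pm=H_0\,e(\mathbb RX_\pm)$. The group $H$ is generated by $H_0$ and the specified elements $e(X_\pm)$. The parameters $r,s,r_\pm,s_\pm$ are rational.

**30.** Here $G=G'\times\mathbb R^2$. The pair $(G',H_0)$ is $(SU(3),SU(2))$, or $(S^3\times S^3,\ker z_1^az_2^b)$ with $a\le b$ coprime. Then $Q$ is a circle; let $\xi$ generate the kernel of $e:\mathfrak q\to Q$. Take
$$X_-=(r_-\xi,1,0),\qquad X_+=(r_+\xi,0,1),\qquad 0\le r_-\le r_+,\quad r_+>0.$$
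The manifold is $G'/H_0\times S^3$.

In entries 31–35, $G=S^3\times S^3\times\mathbb R$ and $H_0=1$.

**31.** Take $X_-=(ri,si,1)$ and $K_0^+=S^3\times1$, with $r\ge0$ and $s>0$. The manifold is $S^3\times S^5$.

**32.** Take $X_-=(ri,si,1)$ and $K_0^+=\Delta$. Here $r\ge|s|$, the number $d=2(r-s)$ is an integer, and $s\ge0$ if $2r\in\mathbb Z$. The manifold is $S^3\times S^5$ for even $d$ and $SU(3)$ for odd $d$.

**33.** Take $X_\pm=(r_\pm i,s_\pm i,t_\pm)$, where $t_-,t_+$ are coprime integers and
$$\begin{pmatrix}r_-&s_-&t_-\\ r_+&s_+&t_+\end{pmatrix}$$
has no zero column. There is a primitive vector $(a,b,n_-,n_+)\in\mathbb Z^4$, unique up to sign, with $n_-X_-+n_+X_+=(ai,bi,0)$. We require
$$\gcd(a,b,n_-)=\gcd(a,b,n_+)=1.$$
The manifold is a quotient of $(S^3)^3$ by a free circle action. Two matrices give equivalent actions exactly when they are related by these moves:

- changing the sign of a row or column;
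- exchanging the rows, or the first two columns;
- changing the sign of one entry in the first or second column, provided that column lies in $(\frac12\mathbb Z)^2$.

**34.** Take $X_-=(\frac a4i,si,1)$ and $X_+=\frac1n(j,0,0)$, with $a$ odd, $s>0$ and $n\in\{1,2\}$. The manifold is the product of $S^3$ with a cohomogeneity one 5-manifold.

**35.** Take $X_-=(\frac a4i,\frac b4i,1)$ and $X_+=\frac1n(pj,qj,0)$. Here $a,b$ are odd, $p,q$ are coprime positive integers, $n\in\{1,2\}$, and $(p,a)\le(q,b)$ lexicographically.

Sections 4–6 prove Theorem A. Section 7 identifies the manifolds and proves Theorem B.

## 4. Principal orbits and caps

By Lemma 1, $m\le2$ and $\dim G'/H_0=7-m$.

A compact simple group acting nontrivially on a manifold of dimension at most 7 has dimension at most 28. For these groups, the classification of maximal subalgebras [BS, Dy] gives the following proper subalgebras of codimension at most 7, up to automorphism. Codimensions are in square brackets.

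| Algebra | Subalgebras |
|---|---|
| $\mathfrak{su}(2)$ | $\mathfrak u(1)$ [2], $0$ [3] |
| $\mathfrak{su}(3)$ | $\mathfrak u(2)$ [4], $\mathfrak{su}(2)$ and $\mathfrak{so}(3)$ [5], $\mathfrak t$ [6], lines [7] |
| $\mathfrak{sp}(2)=\mathfrak{so}(5)$ | $\mathfrak{so}(4)$ [4], $\mathfrak{sp}(1)\oplus\mathfrak u(1)$ and $\mathfrak u(2)$ [6], three classes of $\mathfrak{su}(2)$ [7] |
| $\mathfrak{su}(4)=\mathfrak{so}(6)$ | $\mathfrak{so}(5)$ [5], $\mathfrak u(3)$ [6], $\mathfrak{su}(3)$ [7] |
| $\mathfrak g_2$ | $\mathfrak{su}(3)$ [6] |
| $\mathfrak{so}(7)$ | $\mathfrak{so}(6)$ [6], $\mathfrak g_2$ [7] |
| $\mathfrak{so}(8)$ | $\mathfrak{so}(7)$ [7] |

**Lemma 2.** *Up to automorphism, the possibilities for $(G',H_0)$ are as follows.*

*For $m=2$ they are $(S^3\times S^3,\text{a circle})$, $(SU(3),SU(2))$, $(SU(3),SO(3))$ and $(Spin(6),Spin(5))$.*

*For $m=1$, either $(G',H_0)=(S^3\times S^3,1)$ or $H_0$ has maximal rank in $G'$.*

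*For $m=0$ they are given in the next table, together with $Q$ and all caps up to conjugation by $N(H_0)_0$. The integer tuples in this table are primitive.*

| $(G,H_0)$ | $Q$ | Caps |
|---|---|---|
| $SU(3)$, circle with weights $(w_1,w_2,w_3)$ | $SO(3)$ for $C_1$, otherwise $S^1$ | $U_i$ if $w_i=\pm1$; also $SU(2),SO(3)$ for $C_0$ |
| $(S^3)^3$, $[a_1,a_2,a_3]$ | $S^3$ if two $a_i$ vanish, otherwise $S^1$ | $\Sigma_i$ if $a_i\in\{0,\pm1\}$; also $\Delta\times S^1$ for $[1,-1,0]$ |
| $SU(3)\times S^3$, $[a,b]$ | $S^3$ if $a=0$, otherwise $S^1$ | $\Sigma_1$ if $a=\pm1$; $\Sigma_2$ if $b\in\{0,\pm1\}$ |
| $SU(3)\times S^3$, $SO(3)\times S^1$ | $1$ | $\Sigma_2$ |
| $Spin(6)\times S^3$, $Spin(5)\times S^1$ | $1$ | $\Sigma_1,\Sigma_2$ |
| $Spin(5)\times S^3$, $Spin(4)\times1$ | $S^3$ | $\Sigma_1,\Sigma_2$ |
| $Sp(2)$, $Sp(1)\times1$ | $S^3$ | $Sp(1)^2,\ G$ |
| $Spin(5)$, $Spin(3)$ | $S^1$ | $Spin(4)$ |
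| $Sp(2)$, irreducible $S^3$ | $1$ | none |
| $SU(4)$, $SU(3)$ | $S^1$ | $G$ |
| $Spin(7),G_2$ or $Spin(8),Spin(7)$ | $1$ | $G$ |

*Proof.* **The pairs.** The projections of $\mathfrak h$ to the simple ideals are proper, and their codimensions add up to at most $7-m$. If $G'$ is simple, the pairs are read off from the subalgebra table. Otherwise there are two cases.

First, $G'$ may be $(S^3)^2$ or $(S^3)^3$. Then $H_0$ is a torus, because all its projections are abelian.

Second, $\mathfrak g'$ may be $\mathfrak g_1\oplus\mathfrak{su}(2)$, with $\mathfrak g_1$ simple of rank at least 2. The projection $\mathfrak h_1\subset\mathfrak g_1$ has codimension 4 or 5. The other projection is abelian, so
$$[\mathfrak h_1,\mathfrak h_1]\subset\mathfrak h\subset\mathfrak h_1\oplus\mathfrak u(1).$$
Counting dimensions in both cases gives the stated pairs. The groups $Q$ are obtained from the centralizers of $H_0$. It remains to find the caps $S$ when $m=0$.

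**Circles in $SU(3)$.** The group $G$ is not a cap, since $\pi_2(G/H_0)=\mathbb Z$. A conjugate of $U(2)$ containing $H_0$ stabilizes an eigenline of $H_0$, say of weight $w$. The quotient by $H_0$ is $S^3/\mathbb Z_{|w|}$ if $w\ne0$, and has infinite fundamental group if $w=0$. Eigenlines of the same weight are permuted transitively by $N(H_0)_0$.

A conjugate of $S=SU(2)$ or $SO(3)$ contains $H_0$ only if $H_0$ is conjugate to $C_0$. Suppose $gSg^{-1}\supset C_0$. Maximal tori in $S$ are conjugate, and its Weyl group inverts $C_0$. After multiplying $g$ by an element of $S$, we may therefore assume that $g$ centralizes $C_0$. Then $g\in T$.

**Tori in $(S^3)^3$.** The isotropy group is abelian. By the classification of transitive actions on spheres, $S/H_0$ is $S^2$ or $S^3$, and $[\mathfrak s,\mathfrak s]\cong\mathfrak{su}(2)$ acts transitively.

If this subalgebra is the $i$-th factor, then $S=\Sigma_i$. The quotient is $S^3/\{z\in S^1:z^{a_i}=1\}$, which is a sphere exactly when $|a_i|\le1$. Otherwise the subalgebra is diagonal in exactly two factors, because $\operatorname{rank}S\ge2$. Then $S=\Delta\times S^1$ up to automorphism, and $H_0=[1,-1,0]$ is its maximal torus. The caps of this type containing this $H_0$ are $\{(x,gxg^{-1})\}\times S^1$ with $g\in S^1$. They are conjugate under $L$.

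**The pair $(SU(3)\times S^3,[a,b])$.** As a module over $SU(2)\subset H_0$, the space $\mathfrak g/\mathfrak h$ is $\mathbb C^2$ plus a trivial module.

If $\mathfrak s$ contains $\mathbb C^2$, it contains $\mathfrak{su}(3)$. For $a=0$ the quotient then has a factor $\mathbb{CP}^2$. For $a\ne0$, either $S=G$ and the quotient has $\pi_2=\mathbb Z$, or $S=\Sigma_1$ and the quotient is $S^5/\mathbb Z_{|a|}$.

Otherwise $S\subset U(2)\times S^3$, and $S$ contains the second factor for dimension reasons. For $b\ne0$ this gives $S=\Sigma_2$, with quotient $S^3/\mathbb Z_{|b|}$. For $b=0$ it gives $\Sigma_2$, with quotient $S^2$, or $U(2)\times S^3$, with quotient $S^1\times S^2$.

**The remaining pairs.** In the next three rows, the summands of $\mathfrak g/\mathfrak h$ from the two factors have no common irreducible constituent. So intermediate connected groups are products. The first factor of $H_0$ is maximal connected, and $SU(3)/SO(3)$ is not a sphere. This gives the listed caps.

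For $Sp(1)\subset Sp(2)$, the only nontrivial summand of $\mathfrak g/\mathfrak h$ generates $\mathfrak g$. Hence $S=G$ or $S=Sp(1)^2$.

For $SO(3)\subset SO(5)$, a proper cap is an $SO(4)$ fixing a vector in the plane fixed by $SO(3)$. These groups are conjugate under $L$. The Stiefel manifold $SO(5)/SO(3)$ has $H_3=\mathbb Z_2$, so $G$ is not a cap.

In the last three rows, the subalgebra table leaves only $S=G$. The quotient is $S^7$, except for the irreducible $S^3\subset Sp(2)$, where it has $\pi_3=\mathbb Z_{10}$. ∎

All these pairs give almost effective, nonreducible actions, by Lemma 1.

## 5. Proof of Theorem A for semisimple groups

Let $m=0$, and put $L=T$ for $SU(3)$. Whenever $Q\ne1$, the circle $L/H_0$ is a maximal torus of $Q$. We first find all diagrams satisfying (D3), and then remove products and repetitions.

### Both $l_\pm\ge2$

By Lemma 1, $H=H_0$ and $K^\pm$ are caps. Any two caps satisfy (D3). By regluing, we may take both from Lemma 2.

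### The case $l_-=1<l_+$

The group $K^-$ is connected. After conjugation, $K^-=L$ and $H/H_0=\mathbb Z_n\subset L/H_0$. A cap $S$ gives a diagram $(L,SH;H)$ exactly when
$$H\subset N(S),\qquad H\cap S=H_0. \tag{2}$$
Every such diagram satisfies (D3).

We may take $S$ to be the representative in Lemma 2. If $Q=S^1$, then $N(H_0)_0=L$ normalizes $H$, so we can reglue. If $Q=S^3$, the caps are normalized by $N(H_0)_0$. If $Q=SO(3)$, the cap $U(2)$ is its own normalizer, so (2) gives $H=H_0$ and we can again reglue.

The solutions of (2) are as follows.

- If $L\subset S$, then $n=1$. This covers every cap with odd-dimensional sphere except $Spin(4)\supset Spin(3)$.
- If $S=SU(2)\subset SU(3)$, or $S=\Sigma_i$ with even-dimensional sphere, then $L$ normalizes $S$ and $L\cap S=H_0$. Every $n$ occurs.
- If $S=SO(3)\subset SU(3)$, then $N(S)=SO(3)\times\mathbb Z_3$. Exactly $n=1,3$ occur.
- If $S=SO(4)\subset SO(5)$, then $\mathbb Z_n\subset SO(2)$ must preserve a line. Exactly $n=1,2$ occur.

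### Both $l_\pm=1$

By (D3), the diagram lies in $N(H_0)_0$, so it is the lift of a diagram in $Q$. If $Q=S^1$, then $K^\pm=L$ and $H$ is the kernel of a nontrivial character of $L$.

Suppose $Q=S^3$. Write $K_0^\pm/H_0=\{e^{u_\pm\theta}\}$, with $u_\pm$ unit imaginary quaternions. Put $\Gamma=H/H_0$ and $\Gamma_\pm=H_\pm/H_0$, so that $\Gamma=\Gamma_-\Gamma_+$. Since $\Gamma$ normalizes both circles, each of its elements commutes or anticommutes with each $u_\pm$.

Assume first that $\Gamma$ commutes with both. If $\Gamma$ is not central, the circles coincide. If it is central, regluing makes them coincide. We obtain $\Phi_3(n)$.

Otherwise, say an element of $\Gamma_-$ anticommutes with $u_+$. It is then imaginary, so it equals $\pm u_-$, and $u_-\perp u_+$. Conjugate so that $u_-=i$ and $u_+=j$. Now $S^1\cap N(S^1_j)=\langle i\rangle$ and $S^1_j\cap N(S^1)=\langle j\rangle$. Hence $\Gamma$ is $\langle i\rangle$ or $\langle i,j\rangle$, which gives $\Phi_4$ or $\Phi_5$.

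If $Q=SO(3)$, take preimages in $S^3$. The condition $\Gamma=\Gamma_-\Gamma_+$ is preserved, because every circle subgroup contains $-1$. We obtain $\Phi_3(2n)$, $\Phi_4$ and $\Phi_5$. Conversely, all these lifts satisfy (D3).

### Enumeration

For $SU(3)$, the case $l_\pm=1$ gives entries 1 and 7. A circle admitting a cap has a weight $\pm1$, so it is conjugate to a unique $C_k$ with $k\ge0$. For $k\ge1$ there is one class of caps, represented by $U_1$. For $k=0$ the caps are $U_1,U_3,SU(2),SO(3)$. A Weyl element exchanges $U_1$ and $U_3$ while preserving $C_0$, $T$, $SU(2)$ and $SO(3)$. The first two cases above therefore give entries 2–6.

For the other simple groups, the three cases give entries 21–28 directly. Actions of simple groups are never products.

Now let $G$ be nonsimple. Automorphisms change the signs of the entries of $[a,b,c]$ and $[a,b]$, and permute the entries of $[a,b,c]$. Suppose that $H_0$ meets the $i$-th factor in a subgroup of maximal rank. Then $\mathfrak q$ has no component in that factor, and the only listed cap that enlarges the projection to it is $\Sigma_i$. So the factor splits off unless one of $K_0^\pm$ is $\Sigma_i$. Discarding products leaves the following.

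- **$(S^3)^3$ with no $a_i$ zero.** We obtain 8, 9 and the first family in 11.
- **$(S^3)^3$ with exactly one $a_i$ zero.** One side is $\Sigma_i$. The other cannot be $\Sigma_i$, or the remaining two factors would split off. It is $L$, another $\Sigma_j$, or $\Delta\times S^1$. We obtain 10, the second family in 11, and 12.
- **$(S^3)^3$ with two $a_i$ zero.** The two sides must be the corresponding caps, and then the third factor splits off.
- **$SU(3)\times S^3$ with $H_0=[a,b]$.** If $ab\ne0$, we obtain 13–15 and the first action in 17. If $a=0$, the first factor splits off. If $b=0$, exactly one side is $\Sigma_2$, giving 16 and the second action in 17.
- **$SU(3)\times S^3$ with $H_0=SO(3)\times S^1$.** Both sides are $\Sigma_2$, so the first factor splits off.
- **$Spin(5)\times S^3$.** Exactly one side is $\Sigma_1$, giving 18 and 19.
- **$Spin(6)\times S^3$.** The two caps must differ, giving 20.

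No ideal splits off in the resulting diagrams. Either $\mathfrak h$ does not decompose along a proper ideal, or it decomposes in just one way and each of the two parts is enlarged by one of $\mathfrak k^\pm$.

### Absence of repetitions

By (D2), the $\operatorname{Aut}(G)$-classes of $H$ and of the two pairs $(K^\pm,H)$ are invariants, up to exchanging the pairs. So is the number of simple factors of $G$ contained in at least one of $K^\pm$.

These invariants determine the parameters.

- In entry 1, the pair $(T,H)$ determines the character $t_1^at_3^{-b}$ up to sign and the Weyl group. The range $a\ge b\ge0$ selects one representative.
- The integer $k$ is determined by the weights of $H$, and $n=|H/H_0|$.
- The absolute values of the entries of $[a,b,c]$ and $[a,b]$ are determined by the intersections of $H$ with the simple factors.

For fixed $(G,H)$, the isomorphism types of $K^\pm$ and the number of factors just mentioned distinguish all listed diagrams, with one exception. The exception is $(U_1,U_1;C_0)$ and $(U_1,U_3;C_0)$. Here $N(H)_0=T$ normalizes $U_1$ and $U_3$, so the equality $K^-=K^+$ is an invariant and distinguishes them.

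This proves Theorem A for $m=0$.

## 6. Proof of Theorem A for $m>0$

### The case $m=2$

Both $l_\pm$ equal 1, and the $\mathbb R^2$-components of $X_\pm$ form a basis. An automorphism makes it the standard basis.

For $(SU(3),SO(3))$ and $(Spin(6),Spin(5))$ we have $\mathfrak q=0$, so $\mathfrak g'$ splits off. If $H_0$ is a circle in one factor of $S^3\times S^3$, that factor splits off. The remaining pairs are those in entry 30, and their groups $Q$ are circles.

Thus $X_\pm$ have the form given there, with $r_\pm\in\mathbb Q$ by (R). Conversely, any rational $r_\pm$ give a diagram satisfying (D3), and projection to $\mathbb R^2$ verifies (1). The action is a product exactly when $r_-=r_+=0$.

We can change the sign of either $r_\pm$ by negating $X_\pm$ and reflecting a coordinate of $\mathbb R^2$. We can also exchange $r_-$ and $r_+$. An automorphism preserving $H_0$ sends $\xi$ to $\pm\xi$, so the unordered pair $\{|r_-|,|r_+|\}$ is an invariant. This gives entry 30 without repetition.

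### The case $m=1$, with $H_0$ of maximal rank in $G'$

Here $\mathfrak q=0$. We may assume $l_-=1$ and $X_-=(0,1)$. If also $l_+=1$, then $\mathfrak g'$ splits off. Otherwise the diagram is
$$(H_0\times\mathbb R,\ S\times\mathbb Z;\ H_0\times\mathbb Z),$$
where $S$ is any cap.

Connected subgroups of maximal rank decompose along the simple factors, and a sphere is not a product of closed manifolds of positive dimension. So $S$ differs from $H_0$ in only one factor. The action is therefore a product exactly when $G'$ is not simple.

The simple cases are those of codimension 6 in the subalgebra table. The pairs $(Sp(2),U(2))$ and $(SU(4),U(3))$ have no cap. For $(SU(3),T)$, the three caps $U_i$ are permuted by the Weyl group. Each other pair has one cap. This gives entry 29.

It remains to treat $G=S^3\times S^3\times\mathbb R$ with $H$ discrete. Automorphisms of $G$ rotate the two copies of $\operatorname{Im}\mathbb H$, exchange them, and rescale $\mathbb R$. The group $N(H)_0$ is the identity component of the centralizer of $H$. By Lemma 1(d), the action is a product exactly when both $\mathfrak k^\pm$ project trivially to the same $S^3$-factor.

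### Discrete $H$, with $l_-=1<l_+$

After rescaling,
$$X_-=(ru,sv,1),\qquad H=\langle h_-\rangle,$$
where $u,v$ are unit imaginary quaternions and $r,s\in\mathbb Q$. A cap is a subgroup that is itself a sphere, so up to automorphism it is $S^3\times1$ or $\Delta$. Since $H\cap G'=1$, the only further condition is that $h_-$ normalize the cap.

For $S^3\times1$ this is automatic. Conjugation gives $u=v=i$ and $r,s\ge0$. These two lengths are invariants, and the action is a product exactly when $s=0$. This is entry 31.

The normalizer of $\Delta$ in $G'$ is $\{(g,\pm g)\}$. So for $\Delta$ the condition is
$$e^{2\pi ru}=\pm e^{2\pi sv}.$$
If these elements are not central, then $u=\pm v$. Absorbing the sign into $s$ and conjugating by $\Delta$ gives $u=v=i$. If they are central, regluing gives $u=v=i$ and $r,s\ge0$. In both cases the condition becomes $2(r-s)\in\mathbb Z$.

Exchanging the factors and conjugating by $(j,j)$ give
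$$(r,s)\sim(s,r)\sim(-r,-s).$$
This yields the normal form in entry 32. The unordered pair $\{|r|,|s|\}$ is an invariant, which proves uniqueness when $2r\in\mathbb Z$.

If $2r\notin\mathbb Z$, then $N(H)_0=S^1\times S^1\times\mathbb R$ centralizes $K^-$. Every regluing is then trivial or a conjugation of the whole diagram. An automorphism preserving $\Delta$ rotates both factors by the same rotation, possibly exchanging them. It therefore preserves the inner product $rs$ of the two components of $X_-$. This proves uniqueness in the remaining case.

### Discrete $H$, with both $l_\pm=1$

Since $H$ normalizes $K_0^\pm$,
$$\operatorname{Ad}(h_\mp)X_\pm=\varepsilon_\pm X_\pm,\qquad \varepsilon_\pm\in\{1,-1\}.$$
The unordered pair of signs is an invariant. Let $t_\pm$ be the $\mathbb R$-component of $X_\pm$. If $\varepsilon_\pm=-1$, then $t_\pm=0$. As $(t_-,t_+)\ne(0,0)$, at most one sign is negative.

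**Both signs positive.** The group $H$ is abelian and centralizes $X_\pm$. We have $N(H)_0=N_1\times N_2\times\mathbb R$, where $N_k=S^3$ if the $k$-th projection of $H$ is central, and $N_k$ is a circle otherwise. Both $X_\pm$ lie in the Lie algebra of this group.

Regluing and conjugation therefore put both vectors in $\mathbb Ri\oplus\mathbb Ri\oplus\mathbb R$, which we identify with $\mathbb R^3$. By (R), the coordinates $r_\pm,s_\pm$ are rational, and we can scale $t_\pm$ to be coprime integers. Then $H=e(\Lambda)$, where
$$\Lambda=(\mathbb Z^2\times0)+\mathbb ZX_-+\mathbb ZX_+\ \cong\ \mathbb Z^4/\mathbb Z(a,b,-n_-,-n_+).$$

Condition (1) says that $X_\pm$ is primitive in $\Lambda$. Since
$$\Lambda/\mathbb ZX_\pm\cong\mathbb Z^3/\mathbb Z(a,b,-n_\mp),$$
this means $\gcd(a,b,n_\mp)=1$. Conversely, any such vectors define a diagram satisfying (1) and (D3). Products correspond to a zero first or second column. We have obtained entry 33.

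Now consider equivalences. Row signs and row exchange account for the ambiguity of $X_\pm$ and for exchanging $K^\pm$. Exchanging the $S^3$-factors exchanges the first two columns. A rescaling of $\mathbb R$ that preserves coprimality is a sign change of the third column.

It remains to consider rotations of the $k$-th factor. If $N_k$ is a circle, the same rotation acts on both entries of column $k$, so the column changes at most by an overall sign. If $N_k=S^3$, the entries can be rotated separately, so their signs are independent. The latter happens exactly when the column lies in $(\frac12\mathbb Z)^2$. These are precisely the moves in entry 33.

**One sign negative.** Say $\varepsilon_+=-1$ and $\varepsilon_-=1$. Then $t_+=0$, and we scale so that $t_-=1$. The element $h_-$ both commutes with $h_+$ and inverts it. So $h_+$ has order $n\in\{1,2\}$. By (1), $n$ is the least period of $e(\tau X_+)$. Hence
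$$X_+=\tfrac1n(pu,qv,0),$$
with $u,v$ unit imaginary and $p,q\ge0$ coprime. Exchanging the factors if necessary, assume $p>0$.

The first component of $h_-$ anticommutes with $u$, so it is imaginary and orthogonal to $u$. The first component of $X_-$ is therefore $\frac a4w$, where $w\perp u$ is a unit imaginary quaternion and $a$ is a positive odd integer. Rotate $(w,u)$ to $(i,j)$.

If $q>0$, the same argument applies to the second factor and gives entry 35. If $q=0$, then $p=1$, and the second component of $X_-$ can be rotated to $si$ with $s\ge0$ rational. Excluding the product case $s=0$ gives entry 34.

Conversely, in these two entries $h_+$ is central of order $n$, and $H=\langle h_-\rangle\times\langle h_+\rangle$ normalizes both $K_0^\pm$. Projection to $\mathbb R$ shows that $H\cap K_0^\pm=\langle h_\pm\rangle$. So we obtain diagrams satisfying (1), (R) and (D3).

With $t_-=1$, the lengths of the components of $X_\pm$ are invariants, up to exchanging the two factors. They determine all the parameters, because $p,q$ are coprime. This completes the proof of Theorem A. ∎

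## 7. The manifolds and their curvature

### Linear models

Write $\mathbb S(V)$ for the unit sphere and $\mathbb P(V)$ for the complex projective space of a representation $V$. If $K^-=K^+=J$ and $V$ is the slice representation, then (D4) gives
$$M=G\times_J\mathbb S(V\oplus\mathbb R).$$
For entries 7 and 22, apply (D4) with $J=N(H_0)_0$.

Entry 4 consists of the isometric actions on symmetric spaces described in [Ga, §4]. Entries 21, 26 and 28 are the standard actions with a fixed point on rank one symmetric spaces. Entry 24 is the action of $SO(5)$ on the oriented 2-planes in $\mathbb R^5\oplus\mathbb R$, and on $\mathbb P(\mathbb C^5)$.

Apart from entry 6, the remaining diagrams in 1–29 are those of $G\times_JF$ for the pairs below. Characters denote one-dimensional complex representations, and the simple factors act by their standard representations. Each diagram is read off along the curve $(\cos\tau\,v,\sin\tau\,v')$, where $v,v'$ are suitable basis vectors of the two summands.

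| Entries | $J$ | $F$ |
|---|---|---|
| 2; 5 | $U(2)$ | $\mathbb P(\mathbb C^2\otimes\det^k\oplus\,\mathbb C)$; $\mathbb S(\mathbb R^3\oplus\det^n)$ |
| 9; 10 | $S^3\times S^1\times S^1$ | $\mathbb P(\mathbb C^2\otimes z_2^bz_3^c\oplus\mathbb C)$; $\mathbb S(\mathbb R^3\oplus z_2^bz_3^c)$ |
| 11 | $S^3\times S^3\times S^1$ | $\mathbb P(\mathbb C^2\otimes z_3^c\oplus\mathbb C^2)$; $\mathbb S(\mathbb C^2\otimes z_3^c\oplus\mathbb R^3)$ |
| 12 | $\Delta\times S^3$ | $\mathbb S(\mathbb R^3\oplus\mathbb R^3)$ |
| 14 | $SU(3)\times S^1$ | $\mathbb P(\mathbb C^3\otimes z^{-b}\oplus\mathbb C)$ |
| 15; 16 | $U(2)\times S^3$ | $\mathbb P(\det^a\otimes\,\mathbb C^2\oplus\mathbb C)$; $\mathbb S(\det^a\oplus\,\mathbb R^3)$, with $U(2)$ acting through $\det^a$ |
| 17 | $G$ | $\mathbb P(\mathbb C^3\oplus\mathbb C^2)$; $\mathbb S(\mathbb C^3\oplus\mathbb R^3)$ |
| 18 | $Spin(5)\times S^1$ | $\mathbb S(\mathbb R^5\oplus z^n)$ |
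| 19; 20 | $G$ | $\mathbb S(\mathbb R^5\oplus\mathbb R^4)$; $\mathbb S(\mathbb R^6\oplus\mathbb R^3)$ |
| 29 | $S\times\mathbb R$ | $\mathbb S(V\oplus e^{2\pi it})$, where $\mathbb S(V)=S/H_0$ |

Entry 30 is realized on $G'/H_0\times S^3$. Here $G'$ acts on the left, and $(t_-,t_+)\in\mathbb R^2$ acts by
$$(xH_0,z_-,z_+)\mapsto\bigl(x\,e(-(r_-t_-+r_+t_+)\xi)H_0,\ e^{2\pi it_-}z_-,\ e^{2\pi it_+}z_+\bigr).$$

In entries 31 and 34, take $J=\{(g,e^{2\pi ist},t)\}$. In entry 32 with $d=0$, take $J=\Delta\times\mathbb R$. In each case the second $S^3$-factor acts simply transitively on $G/J$, so $M\cong S^3\times F$. For 31 and 32, the fibre is $S^5\subset\mathbb H\oplus\mathbb C$, with the linear action
$$(v,w)\mapsto(gve^{-2\pi irt},e^{2\pi it}w).$$

For entry 33, let $T^4$ act on $(S^3)^3$ by right multiplication on the first two factors and coordinatewise on the last factor $S^3\subset\mathbb C^2$. The circle of slope $(a,b,-n_-,-n_+)$ acts freely, by the gcd conditions. The quotient torus is $\mathbb R^3/\Lambda$. Let $G'$ act on the quotient manifold from the left, and let $t\in\mathbb R$ act as $(0,0,t)\in\mathbb R^3/\Lambda$. Along the curve $[1,1,(\cos\tau,\sin\tau)]$, the isotropy groups are $e(\Lambda)$ and $e(\Lambda+\mathbb RX_\pm)$, as required.

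### Entry 32

**Proposition 3.** *The manifold in entry 32 is diffeomorphic to $S^3\times S^5$ for even $d$, and to $SU(3)$ for odd $d$. For $d=1$, the action preserves a bi-invariant metric on $SU(3)$.*

*Proof.* The case $d=0$ was treated above. For $d\ge1$, consider the degree $d$ map of $S^5\subset\mathbb C^2\oplus\mathbb C$ given by
$$f_d(v,w)=\frac{(v,w^d)}{\|(v,w^d)\|}.$$
Let
$$P_d=\{(A,v,w)\in SU(3)\times S^5: Ae_3=f_d(v,w)\}.$$
This is the pullback by $f_d$ of the principal $SU(2)$-bundle $SU(3)\to S^5$. Such bundles are classified by $\pi_4(S^3)=\mathbb Z_2$, and pullback multiplies the class by $d$. So $P_d$ has the asserted diffeomorphism type. It remains to realize the diagram on $P_d$.

Embed $S^3$ as the upper left block of $SU(3)$, with $e^{i\theta}\mapsto\operatorname{diag}(e^{i\theta},e^{-i\theta},1)$. Put
$$D(x)=\operatorname{diag}(e^{2\pi ix},e^{2\pi ix},e^{-4\pi ix}),\qquad \alpha=\frac{2s-r}3,\qquad \beta=\frac{2r-s}3.$$
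Since $\alpha+2\beta=r$ and $2(\beta-\alpha)=d$, the formula
$$(g_1,g_2,t)\cdot(A,v,w)=\bigl(D(\alpha t)g_1Ag_2^{-1}D(\beta t)^{-1},\ e^{2\pi irt}g_1v,\ e^{2\pi it}w\bigr)$$
defines an action of $G$ on $P_d$.

For $0\le\tau\le\pi/2$, let $(v,w)=(\sin\tau\,e_2,\cos\tau)$. Let $A_\tau$ be the rotation of the real $(e_2,e_3)$-plane taking $e_3$ to $f_d(v,w)$.

The second $S^3$-factor acts simply transitively on the fibres of $P_d\to S^5$. So this curve meets each orbit once, transversally. Its isotropy groups project isomorphically onto the isotropy groups of $S^3\times\mathbb R$ on $S^5$. The latter are $\{(e^{2\pi irt},t)\}$ at $\tau=\pi/2$, its subgroup with $t\in\mathbb Z$ in the interior, and $S^3\times\mathbb Z$ at $\tau=0$.

For $(g_1,g_2,t)=e(tX_-)$ we have
$$D(\alpha t)g_1=\operatorname{diag}(\lambda,\mu,\nu),\qquad D(\beta t)g_2=\operatorname{diag}(\lambda,\nu,\mu),$$
where $\mu=e^{-4\pi i\beta t}$, $\nu=e^{-4\pi i\alpha t}$ and $\lambda=(\mu\nu)^{-1}$. Thus $e(tX_-)$ fixes $A_{\pi/2}$ for every $t$. For integer $t$ we have $\mu=\nu$, so it fixes every $A_\tau$. Finally, $\Delta$ fixes $A_0=I$.

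The isotropy groups are therefore $K^-$, $H$ and $\Delta H$. By (D1), this is the action in entry 32. For $d=1$, it is an action on $P_1=SU(3)$ by left and right translations. ∎

### Proof of Theorem B

We may assume that the action is nonreducible. By [Ho, Theorem B], every nonreducible cohomogeneity one action on a closed simply connected manifold of dimension at most 6 has an invariant metric of nonnegative sectional curvature. Taking the product with a normal homogeneous metric handles product actions.

Grove and Ziller [GZ] proved that a cohomogeneity one manifold with two singular orbits of codimension two has an invariant metric of nonnegative sectional curvature. This covers every diagram with $l_-=l_+=1$, including entries 30 and 33–35.

Now exclude entry 6 and entry 32 with $d\ge2$. By Theorem A and the models above, every remaining action is of one of two kinds. Either it is isometric on a compact symmetric space, or it has the form $G\times_JF$, with $J$ acting isometrically on a round sphere or a complex projective space. In the second case, pass to the compact effective group and give it a bi-invariant metric. O'Neill's formula then gives an invariant nonnegatively curved metric on $G\times_JF$.

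Finally, by Proposition 3, the manifolds in entry 32 are $S^3\times S^5$ and $SU(3)$. Both admit nonnegative curvature. Only $W_1$ and $W_3$ remain, and we leave the question open for them. ∎
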